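\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Weyl's law for measurable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading semiclassical asymptotics of the number and the Riesz means of negative eigenvalues of Schr\"odinger operators whose electric and vector potentials are merely measurable. In the Lieb--Thirring range of exponents, Weyl's law holds as soon as the quadratic forms are densely defined. For exponents $0<\gamma<1/2$ in dimension one we give a necessary and sufficient condition and counterexamples, which answers a question of Frank.
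\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$ be open and let $M_h=(-ih\nabla+g_hA)^2$ with Dirichlet boundary conditions, where the coupling constant $g_h\in\R$ is bounded. Weyl's law is the formula
\begin{equation}\label{eq:weyl}
\lim_{h\to0_+}h^d\Tr(M_h+V)_-^\gamma=L^\cl_{\gamma,d}\int_\Omega V_-^{\gamma+d/2}\,dx .
\end{equation}
Here $a_\pm=\max\{\pm a,0\}$ and $L^\cl_{\gamma,d}=(4\pi)^{-d/2}\Gamma(\gamma+1)/\Gamma(\gamma+d/2+1)$. For $\gamma=0$ the trace stands for the number of negative eigenvalues. The natural range of exponents is that of the Lieb--Thirring inequality,
\begin{equation}\label{eq:range}
\gamma\geq 1/2\ \text{ if } d=1,\qquad \gamma>0\ \text{ if } d=2,\qquad \gamma\geq0\ \text{ if } d\geq3 .
\end{equation}

Rozenblum \cite{Ro1} proved \eqref{eq:weyl} for $\gamma=0$, $d\geq3$, $A=0$ and $V\in L^{d/2}(\Omega)$, and his method covers $V\in L^{\gamma+d/2}(\Omega)$ in the whole range \eqref{eq:range}. The most general result known to us is due to Frank \cite[Theorems 1 and 6]{Fr}. It says that \eqref{eq:weyl} holds in the range \eqref{eq:range}, for every open $\Omega$, if
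\begin{equation}\label{eq:frank}
V\in L^1_\loc(\Omega),\qquad A\in L^2_\loc(\Omega,\R^d),\qquad V_-\in L^{\gamma+d/2}(\Omega).
\end{equation}
In Remark (a) after his Theorem 1 he leaves open whether \eqref{eq:weyl} can fail for $V\in L^{\gamma+1/2}$ when $d=1$ and $0<\gamma<1/2$.

The two local conditions in \eqref{eq:frank} ensure that smooth test functions have finite energy. The operators, however, exist much more generally. For instance, the form can be densely defined although $V$ is not integrable on any ball \cite{StVo}. In this paper we compute the limit in \eqref{eq:weyl} for arbitrary measurable $V$ and $A$, and we settle the case $d=1$, $0<\gamma<1/2$.

We first say what the left side of \eqref{eq:weyl} means in this generality. Let $A:\Omega\to\R^d$ and $V:\Omega\to(-\infty,+\infty]$ be measurable and extended by zero to $\R^d$. Put
$$
D_t:=-i\nabla+tA\quad(t\in\R),\qquad t_h:=g_h/h,
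$$
so that $-ih\nabla+g_hA=hD_{t_h}$. Let $\cD_t$ be the space of all bounded $u\in W^{1,1}(\R^d)$ with compact support in $\Omega$ such that
$$
\int_\Omega\left(|D_tu|^2+V_+|u|^2\right)dx<\infty ,
$$
where $\infty\cdot0=0$. We let $N(-\tau,M_h+V)$ be the supremum of the dimensions of the subspaces of $\cD_{t_h}$ whose nonzero elements satisfy
$$
\int_\Omega\left(h^2|D_{t_h}u|^2+V|u|^2\right)dx<-\tau\|u\|_2^2 .
$$
We set $\Tr(M_h+V)_-^0:=N(0,M_h+V)$ and, for $\gamma>0$,
\begin{equation}\label{eq:riesz}
\Tr(M_h+V)_-^\gamma:=\gamma\int_0^\infty N(-\tau,M_h+V)\,\tau^{\gamma-1}\,d\tau\in[0,\infty].
\end{equation}
For $A=0$ we write $-h^2\Delta_\Omega$ instead of $M_h$.

Subsets of $\Omega$ will be compared up to null sets. Let $\Omega_t$ be the smallest measurable set outside of which every $u\in\cD_t$ vanishes almost everywhere. We will see in Subsection \ref{sec:basic} that the closure of $\cD_t$ in $L^2$ is $L^2(\Omega_t)$. Thus the form is densely defined if and only if $\Omega_{t_h}=\Omega$. We will also see that, if $V_-$ is infinitesimally form bounded with respect to $-\Delta_\Omega$, then \eqref{eq:riesz} is the Riesz mean of a selfadjoint operator in $L^2(\Omega_{t_h})$. Under \eqref{eq:range} and \eqref{eq:frank} this is the operator considered in \cite{Fr}.

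\begin{theorem}\label{main}
Let $\gamma$ satisfy \eqref{eq:range}, let $\Omega\subset\R^d$ be open and let $A$ and $V$ be measurable. There is a set $\Omega_*$ such that $\Omega_*\subset\Omega_t$ for all $t\in\R$ and such that $\cN:=\{t:\ \Omega_t\neq\Omega_*\}$ is a Lebesgue null set. For every bounded $g_h$,
\begin{equation}\label{eq:main}
\lim_{\substack{h\to0_+\\ g_h/h\notin\cN}}h^d\Tr(M_h+V)_-^\gamma=L^\cl_{\gamma,d}\int_{\Omega_*}V_-^{\gamma+d/2}\,dx .
\end{equation}
If $g_h=th$ with any fixed $t\in\R$, then
\begin{equation}\label{eq:mainfixed}
\lim_{h\to0_+}h^d\Tr(M_h+V)_-^\gamma=L^\cl_{\gamma,d}\int_{\Omega_t}V_-^{\gamma+d/2}\,dx .
\end{equation}
The integrals may be finite or infinite.
\end{theorem}

\emph{Remarks.} (a) If $A\in L^2_\loc(\Omega,\R^d)$, in particular if $A=0$, then $\cD_t=\cD_0$ for all $t$. In this case $\cN=\emptyset$ and $\Omega_*=\Omega_0$.

(b) The examples in Section \ref{sec:examples} show that one can neither replace $\Omega_*$ by $\Omega$, nor omit $\cN$, nor allow $g_h$ to tend to infinity, however slowly. They also show that \eqref{eq:weyl} holds for planar magnetic fields that are measures, such as a dense set of Aharonov--Bohm solenoids.

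(c) The proof shows more. Write $E$ for the domain of integration in \eqref{eq:main} or \eqref{eq:mainfixed}. Then these formulas hold for \emph{all} $d\geq1$ and $\gamma\geq0$, provided Weyl's law holds for the single family $-h^2\Delta_\Omega-\1_EV_-$. For $\gamma=0$ and $d\leq2$ this proviso can fail \cite{BiLa,NaSo}, and we do not characterize it in these two cases.

(d) The lower bound rests on the inclusion $\cD_s\cD_t\subset\cD_{s+t}$. Together with Steinhaus' theorem it yields approximate gauge transformations whose energy is controlled uniformly in $h$. We apply them to Weyl's trial functions on small cubes.

(e) The upper bound uses a diamagnetic inequality averaged over a coupling constant. The idea of applying domination to Birman--Schwinger operators is taken from Rozenblum \cite{Ro2}; see also \cite{Fr0}. There it gives eigenvalue bounds with an excess factor. Here no factor is lost, since the lower bound is known for every value of the coupling. In contrast to \cite{Fr}, we need no sharp Lieb--Thirring inequality.

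\begin{corollary}\label{cor}
Let $\gamma$, $\Omega$, $A$, $V$ be as in Theorem \ref{main} and let $h\mapsto g_h$ be bounded and continuous, for example $g_h=1$ or $g_h=h$. If the form of $M_h+V$ is densely defined in $L^2(\Omega)$ for all small $h$, then \eqref{eq:weyl} holds.
\end{corollary}

\begin{proof}
We have $\Omega_{t_h}=\Omega$ for $0<h<h_0$. If $t_h$ is constant on $(0,h_0)$, we apply \eqref{eq:mainfixed}. Otherwise its range contains an interval, hence a point outside $\cN$. Then $\Omega_*=\Omega$, so $\cN=\emptyset$, and we apply \eqref{eq:main}.
\end{proof}

We turn to $d=1$ and $0<\gamma<1/2$, with $A=0$ and $V\in L^1_\loc(\Omega)$. We say that $V$ \emph{obeys Weyl's law} if \eqref{eq:weyl} holds with a finite right side. A bounded open interval $I\subset\Omega$ is called \emph{$h$-unstable} if $N(0,-h^2\Delta_I+V)\geq1$. For open $\omega\subset\Omega$ let
$$
P(h,\omega):=\sup\Big\{\sum_j|I_j|^{-2\gamma}:\ I_j\subset\omega\ \text{disjoint and $h$-unstable}\Big\}.
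$$
A dyadic interval $I=[2^kj,2^k(j+1))$, $j,k\in\Z$, is called \emph{heavy} if $|I|\int_IV_-\,dx>1$, and we put
$$
\Sigma(V_-):=\sum_{I\ \text{heavy}}|I|^{-2\gamma}.
$$

\begin{theorem}\label{sub}
Let $0<\gamma<1/2$, let $\Omega\subset\R$ be open and let $V\in L^1_\loc(\Omega)$.
\begin{enumerate}
\item[(i)] $V$ obeys Weyl's law if and only if
\begin{equation}\label{eq:crit}
\inf_{K\subset\Omega\ \mathrm{compact}}\ \limsup_{h\to0_+}\,h^{1+2\gamma}P(h,\Omega\setminus K)=0 .
\end{equation}
\item[(ii)] If $\Sigma(V_-)<\infty$, then $V$ obeys Weyl's law. If $\Omega=\R$, $V\leq0$ and $\Sigma(V_-)=\infty$, then $\Tr(-h^2\Delta_\R+V)_-^\gamma=\infty$ for all $h>0$.
\item[(iii)] For every $q\geq1$ there is a $V:\R\to\{-1,0,1\}$, vanishing outside a set of finite measure, which does not obey Weyl's law and for which $\Tr(-h^2\Delta_\R+V)_-^\gamma$ is finite for all $h$ and of exact order $h^{-q}$ as $h\to0_+$.
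\end{enumerate}
\end{theorem}

\emph{Remarks.} (a) Part (iii) answers the question in \cite{Fr}, with potentials belonging to $L^p(\R)$ for all $0<p\leq\infty$. By (ii), dropping the positive part of such a potential makes the Riesz means infinite.

(b) By (ii), a nonpositive potential on $\R$ obeys Weyl's law as soon as its Riesz mean is finite for one value of $h$. This is quite different from the case $\gamma=0$ studied in \cite{NaSo}.

(c) Bounds on Riesz means of order $\gamma<1/2$ for nonpositive potentials go back to Netrusov and Weidl \cite{NeWe}. Fulsche, Nursultanov and Rozenblum \cite{FuNuRo} proved two-sided bounds in terms of Otelbaev's function. The sum $\Sigma$ is a dyadic version of their quantity, and we borrow the use of partitions adapted to the potential from this line of work. What we add is the passage to asymptotics and the treatment of general $\Omega$ and $V$.

\medskip

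Section \ref{sec:forms} studies the spaces $\cD_t$ and constructs $\Omega_*$. Theorems \ref{main} and \ref{sub} are proved in Sections \ref{sec:proof} and \ref{sec:sub}, and Section \ref{sec:examples} contains the examples.

\section{The form domains}\label{sec:forms}

\subsection{Basic properties}\label{sec:basic}

Let $u\in\cD_s$, $v\in\cD_t$ and $f\in H^1_\loc(\R^d)\cap L^\infty(\R^d)$. By the product rule in $W^{1,1}\cap L^\infty$ we have $uv\in\cD_{s+t}$, $\overline v\in\cD_{-t}$ and $fv\in\cD_t$, with
\begin{equation}\label{eq:product}
\begin{gathered}
D_{s+t}(uv)=vD_su+uD_tv,\qquad D_{-t}\overline v=-\overline{D_tv},\\
D_t(fv)=fD_tv-iv\nabla f .
\end{gathered}
\end{equation}
Since $A$ is real, the chain rule gives
\begin{equation}\label{eq:dia}
|v|\,\nabla|v|=\re(i\overline vD_tv),\qquad \big|\nabla|v|\big|\leq|D_tv| .
\end{equation}
In particular, $|v|\in\cD_0\subset H^1_0(\Omega)$.

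If $F\in L^2(\Omega_t)$ is orthogonal to $\cD_t$, then $\int\overline Fv\zeta\,dx=0$ for all $v\in\cD_t$ and $\zeta\in C_c^\infty(\R^d)$. Hence $Fv=0$ for all $v$, that is, $F=0$. So $\cD_t$ is dense in $L^2(\Omega_t)$.

The form $\|D_tu\|_2^2$ is closable on $\cD_t$. Indeed, let $u_n\to0$ and $D_tu_n\to F$ in $L^2$. For $v\in\cD_t$ we have, in $L^1$,
$$
\overline vu_n\to0,\qquad -i\nabla(\overline vu_n)=\overline vD_tu_n-u_n\overline{D_tv}\to\overline vF .
$$
Thus $\overline vF=0$, and $F=0$ on $\Omega_t$. Outside $\Omega_t$ the $u_n$, and therefore their gradients, vanish almost everywhere. So $F=0$.

The form remains closable after adding $V_+$. By \eqref{eq:dia} it remains closable and semibounded after subtracting a $V_-$ that is infinitesimally form bounded with respect to $-\Delta_\Omega$. By the variational principle, $N(-\tau,M_h+V)$ is then the counting function of the associated operator. Under \eqref{eq:frank}, $\cD_t$ consists of all bounded $H^1$ functions with compact support in $\Omega$, and mollification and dominated convergence show that $C_c^\infty(\Omega)$ is a form core. This justifies the statements made before Theorem \ref{main}.

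In general, if $0\leq W_n\uparrow V_-$ with bounded $W_n$ and if $\tau_n\downarrow\tau$, then
\begin{equation}\label{eq:mono}
N(-\tau_n,M_h+V_+-W_n)\uparrow N(-\tau,M_h+V).
\end{equation}
This follows from the compactness of the unit sphere of a finite-dimensional trial space.

\subsection{The set $\Omega_*$}\label{sec:star}

Let $dm=e^{-|x|^2}dx$. For measurable $E\subset\Omega$ and $\epsilon>0$ put
$$
\cU_t(E,\epsilon):=\big\{u\in\cD_t:\ |u|\leq1,\ m(E\cap\{|u|<1\})\leq\epsilon\big\}.
$$
We claim that
\begin{equation}\label{eq:nonempty}
\cU_t(E,\epsilon)\neq\emptyset\qquad\text{if } m(E\setminus\Omega_t)<\epsilon .
\end{equation}
For $u,v\in\cD_t$ the sets $\{u+cv=0\}\cap\{v\neq0\}$, $c\in\R$, are disjoint, so one of them is null. For this $c$ we have $\{u+cv\neq0\}=\{u\neq0\}\cup\{v\neq0\}$. Since $\Omega_t$ is a countable union of sets $\{u\neq0\}$ with $u\in\cD_t$, there is a $v\in\cD_t$ with $m(E\cap\{v=0\})<\epsilon$. Then $v/\max\{|v|,\delta\}\in\cU_t(E,\epsilon)$ for small $\delta>0$.

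\begin{lemma}\label{steinhaus}
Assume that $\{t:\ m(E\setminus\Omega_t)<\epsilon\}$ is not a null set. Then there is a constant $C$ such that for every $t\in\R$ there is a $u_t\in\cU_t(E,2\epsilon)$ with $\|D_tu_t\|_2\leq C(1+|t|)$.
\end{lemma}

\begin{proof}
Let $(K_n)$ be an increasing sequence of compact subsets of $\Omega$ whose interiors cover $\Omega$. Let $Z_n$ be the set of all $(t,u)\in\R\times W^{1,1}(\R^d)$ such that
$$
|u|\leq\1_{K_n},\qquad m(E\cap\{|u|<1\})\leq\epsilon,\qquad \int\left(|D_tu|^2+V_+|u|^2\right)dx\leq n^2 .
$$
Passing to subsequences along which functions and gradients converge almost everywhere, we see from Fatou's lemma that $Z_n$ is closed. Its projection $T_n\subset\R$ is therefore an analytic set, and analytic sets are Lebesgue measurable \cite[Theorem 21.10]{Ke}. By \eqref{eq:nonempty} and the assumption, some $T_n$ has positive measure. By Steinhaus' theorem, $T_n-T_n$ contains an interval $(-\delta,\delta)$.

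Given $t$, let $k=\lfloor|t|/\delta\rfloor+1$ and write $t/k=s-s'$ with $(s,v),(s',v')\in Z_n$. By \eqref{eq:product}, the function $u_t:=(v\overline{v'})^k$ belongs to $\cU_t(E,2\epsilon)$ and satisfies $\|D_tu_t\|_2\leq2kn$.
\end{proof}

We can now prove the first assertion of Theorem \ref{main}. The measurable subsets of $\Omega$, with distance $m(E\triangle E')$, form a separable metric space. Fix a countable base of its topology and consider the preimages of the basic sets under $t\mapsto\Omega_t$. Let $\cN_0$ be the union of those preimages that are null sets. Then $\cN_0$ is null. If $s\notin\cN_0$, then $E=\Omega_s$ satisfies the assumption of Lemma \ref{steinhaus} for every $\epsilon>0$. Hence $m(\Omega_s\setminus\Omega_t)\leq2\epsilon$ for all $t$ and $\epsilon$, that is, $\Omega_s\subset\Omega_t$ for all $t$. It follows that $\Omega_*:=\Omega_s$ does not depend on $s\notin\cN_0$ and that $\cN\subset\cN_0$.

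\subsection{Approximate gauge transformations}

From here to the end of Section \ref{sec:proof} we assume that
\begin{equation}\label{eq:cases}
\text{either } E=\Omega_*\text{ and } g_h\text{ is bounded},\qquad\text{or } E=\Omega_t\text{ and } g_h=th .
\end{equation}

\begin{lemma}\label{gauge}
For every $\epsilon>0$ there are $u_0\in\cD_0$, $a\in L^2(\R^d,\R^d)$, a bounded family $c_h\in\R$ and functions $\chi_h\in\cU_{t_h}(E,\epsilon)$ such that $|\chi_h|\leq|u_0|$ and
$$
\lim_{h\to0_+}\|hD_{t_h}\chi_h-c_h\,a\,\chi_h\|_2=0 .
$$
\end{lemma}

\begin{proof}
In the second case of \eqref{eq:cases} we take a fixed $\chi_h=\chi\in\cU_t(E,\epsilon)$, $u_0=|\chi|$, $a=0$ and $c_h=0$.

In the first case, Lemma \ref{steinhaus} gives $u_s\in\cU_s(E,\epsilon/3)$, $0\leq s\leq1$, with $\sup_s\|D_su_s\|_2<\infty$. Let $F=\{|u_1|=1\}$ and $a:=\1_F\,\overline{u_1}D_1u_1$. Since $\nabla|u_1|=0$ almost everywhere on $F$, the field $a$ is real by \eqref{eq:dia}. Moreover, $D_1u_1=au_1$ on $F$.

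If $t_h\geq0$, we write $t_h=n+s$ with an integer $n\geq0$ and $0\leq s<1$, and we set
$$
\chi_h:=u_0\,u_s\,u_1^n,\qquad c_h:=hn .
$$
Then $\chi_h\in\cU_{t_h}(E,\epsilon)$ and $0\leq c_h\leq g_h\leq C$. Using \eqref{eq:product} and $nr^{n-1}\leq(1-r)^{-1}$ for $0\leq r<1$, we find
$$
|hD_{t_h}\chi_h-c_ha\chi_h|\leq h\big(|D_0u_0|+|D_su_s|\big)+\1_{F^c}\min\Big\{C,\frac h{1-|u_1|}\Big\}|D_1u_1| .
$$
The first term is $O(h)$ in $L^2$, and the second tends to zero in $L^2$ by dominated convergence. If $t_h<0$, we carry out this construction for $|t_h|$, conjugate $\chi_h$ and change the sign of $c_h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Lower bound on $\Tr(M_h+V)_-^\gamma$}

\begin{proposition}\label{lower}
Assume \eqref{eq:cases}. Then for all $d\geq1$ and $\gamma\geq0$,
$$
\liminf_{h\to0_+}h^d\Tr(M_h+V)_-^\gamma\geq L^\cl_{\gamma,d}\int_EV_-^{\gamma+d/2}\,dx .
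$$
\end{proposition}

\begin{proof}
Adding a constant to $V$ does not change the spaces $\cD_t$. Therefore the case $\gamma>0$ follows from the case $\gamma=0$ by \eqref{eq:riesz} and Fatou's lemma. By monotone convergence it suffices to prove
\begin{equation}\label{eq:goal}
\liminf_{h\to0_+}h^dN(0,M_h+V)\geq L^\cl_{0,d}\int w^{d/2}\,dx
\end{equation}
for every bounded $w$ with $0\leq w\leq\1_EV_-$ that vanishes outside a cube $Q_0$. Below, $C$ denotes constants depending only on $d$, $w$ and $Q_0$.

\emph{Step 1. Trial functions.} Fix $\theta,\epsilon>0$ and take $u_0,a,c_h,\chi_h$ from Lemma \ref{gauge}. Divide $Q_0$ into equal cubes $Q$ of side $\ell$. Let $\mu$ and $b$ be the step functions whose values $\mu_Q$ and $b_Q$ on $Q$ are the means of $w$ and $a$ over $Q$. Let $G$ be the union of the cubes with $\mu_Q>\theta$.

For each of these cubes take the normalized Dirichlet eigenfunctions (products of sines) whose eigenvalues $\Lambda$ satisfy $(1+\theta)h^2\Lambda<\mu_Q-\theta$, and extend them by zero. Denote all these functions by $f_j$ and their span by $X_h$. Counting lattice points and using $|f_j|^2\leq2^d\ell^{-d}$, we obtain
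\begin{equation}\label{eq:count}
\lim_{h\to0_+}h^d\dim X_h=\frac{L^\cl_{0,d}}{(1+\theta)^{d/2}}\int(\mu-\theta)_+^{d/2}\,dx,\qquad \sum_j|f_j|^2\leq Ch^{-d}.
\end{equation}

For $f\in X_h$ the function $e^{-ic_hb\cdot x/h}f$ is Lipschitz, because $f$ vanishes on the faces of the cubes. Hence
$$
\psi_f:=\chi_h\,e^{-ic_hb\cdot x/h}f\in\cD_{t_h}.
$$
With $r_h:=hD_{t_h}\chi_h-c_hb\chi_h$ we have $|hD_{t_h}\psi_f|\leq h|\nabla f|+|r_h||f|$. Since $V\leq V_+-w$, we find for $f\neq0$
\begin{align}
\int\left(|hD_{t_h}\psi_f|^2+V|\psi_f|^2\right)dx
&\leq\int_G\left((1+\theta)h^2|\nabla f|^2-\mu|f|^2+e_h|f|^2\right)dx\notag\\
&<-\theta\|f\|_2^2+\int_Ge_h|f|^2\,dx,\label{eq:trial}
\end{align}
where
$$
e_h:=(1+\theta^{-1})|r_h|^2+V_+|u_0|^2+|\mu-w|+w\,(1-|\chi_h|^2)\geq0 .
$$

\emph{Step 2. Discarding a few dimensions.} By \eqref{eq:count}, the nonnegative form $\int_Ge_h|f|^2dx$ on $X_h$ has trace at most $Ch^{-d}\int_Ge_h\,dx$. It is therefore bounded by $\theta\|f\|_2^2$ on a subspace of codimension at most $C\theta^{-1}h^{-d}\int_Ge_h\,dx$. For nonzero $f$ in this subspace the left side of \eqref{eq:trial} is negative. In particular, $f\mapsto\psi_f$ is injective there. Thus
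\begin{equation}\label{eq:dim}
h^dN(0,M_h+V)\geq h^d\dim X_h-C\theta^{-1}\int_Ge_h\,dx .
\end{equation}

\emph{Step 3. The error.} As $\ell\to0$, we have $\mu\to w$ in $L^1(Q_0)$ and $b\to a$ in $L^2(Q_0)$. By Lemma \ref{gauge},
$$
\limsup_{h\to0_+}\|r_h\|_{L^2(Q_0)}\leq\sup_h|c_h|\,\|a-b\|_{L^2(Q_0)}\to0 .
$$
The integrable function $V_+|u_0|^2$ vanishes where $w>0$, and $|G\cap\{w=0\}|\leq\theta^{-1}\|\mu-w\|_1\to0$. Hence $\int_GV_+|u_0|^2dx\to0$. Finally, $\int w(1-|\chi_h|^2)\,dx\leq C\epsilon$, since $\chi_h\in\cU_{t_h}(E,\epsilon)$. Altogether,
$$
\limsup_{\ell\to0}\,\limsup_{h\to0_+}\int_Ge_h\,dx\leq C\epsilon .
$$
Letting $h$, $\ell$, $\epsilon$ and $\theta$ tend to zero, in this order, we obtain \eqref{eq:goal} from \eqref{eq:count} and \eqref{eq:dim}.
\end{proof}

\subsection{An averaged diamagnetic inequality}

\begin{proposition}\label{average}
Let $d\geq1$, $\gamma\geq0$, $h>0$ and $W=\1_{\Omega_{t_h}}V_-$. Then for every integer $k\geq1$,
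$$
\int_0^\infty\frac{\Tr(M_h+V_+-\lambda V_-)_-^\gamma}{(1+\lambda)^{2k+1}}\,d\lambda\leq\int_0^\infty\frac{\Tr(-h^2\Delta_\Omega-\lambda W)_-^\gamma}{(1+\lambda)^{2k+1}}\,d\lambda .
$$
\end{proposition}

\begin{proof}
Write $t=t_h$. On the left we may replace $V_-$ by $W$. By \eqref{eq:riesz} and \eqref{eq:mono}, it suffices to prove the inequality for bounded $W$ and with $N(-\tau,\cdot)$, $\tau>0$, in place of the Riesz means. Put $U=\tau+W$. Let $\mathfrak a$ be the closure of the form $\int(h^2|D_tu|^2+(V_++U)|u|^2)\,dx$ on $\cD_t$. Let $R$ be the inverse of the associated operator in $L^2(\Omega_t)$, extended by zero to $L^2(\Omega)$, and let $R_0=(-h^2\Delta_\Omega+U)^{-1}$.

\emph{Step 1.} We show that $|Rf|\leq R_0|f|$ for $f\in L^2(\Omega)$, adapting the proof of Kato's inequality \cite{Ka}. Fix $0\leq\zeta\in C_c^\infty(\Omega)$ and $\delta>0$, and write $\langle v\rangle=(|v|^2+\delta^2)^{1/2}$. For $v\in\cD_t$ let $\varphi_v=\zeta v/\langle v\rangle\in\cD_t$. By \eqref{eq:product} and \eqref{eq:dia},
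$$
\re\big(\overline{D_t\varphi_v}\cdot D_tv\big)=\frac\zeta{\langle v\rangle}\Big(|D_tv|^2-\frac{|v|^2}{\langle v\rangle^2}\big|\nabla|v|\big|^2\Big)+\nabla\zeta\cdot\nabla\langle v\rangle\geq\nabla\zeta\cdot\nabla\langle v\rangle .
$$
Consequently,
\begin{equation}\label{eq:kato}
\int\Big(-h^2\langle v\rangle\Delta\zeta+U\zeta\frac{|v|^2}{\langle v\rangle}\Big)dx\leq\re\mathfrak a[\varphi_v,v].
\end{equation}
Let $u=Rf$ and choose $v_n\in\cD_t$ converging to $u$ in the form norm. The $\varphi_{v_n}$ are bounded in this norm, since $|\varphi_v|\leq\delta^{-1}\zeta|v|$ and $|D_t\varphi_v|\leq2\delta^{-1}\zeta|D_tv|+|\nabla\zeta|$. Hence
$$
\re\mathfrak a[\varphi_{v_n},v_n]=\re\mathfrak a[\varphi_{v_n},u]+o(1)=\re\int\overline{\varphi_{v_n}}f\,dx+o(1)\leq\int\zeta|f|\,dx+o(1).
$$
We take $v=v_n$ in \eqref{eq:kato} and let $n\to\infty$ and then $\delta\to0$. This gives $(-h^2\Delta+U)|u|\leq|f|$ in $\Omega$ in the sense of distributions. By \eqref{eq:dia} the $|v_n|$ are bounded in $H^1_0(\Omega)$, so $|u|\in H^1_0(\Omega)$. The weak maximum principle now yields $|u|\leq R_0|f|$.

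\emph{Step 2.} The operators $B=W^{1/2}RW^{1/2}$ and $B_0=W^{1/2}R_0W^{1/2}$ lie between $0$ and $1$. By Step 1, $|B^kf|\leq B_0^k|f|$ for all $f$. Such a pointwise bound implies the corresponding inequality between Hilbert--Schmidt norms \cite[Theorem 2.13]{Si}, so
$$
\Tr B^{2k}\leq\Tr B_0^{2k}\leq\infty .
$$
By the Birman--Schwinger principle, the spectral subspace of $B$ for the interval $((1+\lambda)^{-1},\infty)$ has dimension $N(-\tau,M_h+V_+-\lambda W)$. Therefore
$$
\Tr B^{2k}=2k\int_0^\infty\frac{N(-\tau,M_h+V_+-\lambda W)}{(1+\lambda)^{2k+1}}\,d\lambda .
$$
The analogous formula for $B_0$ completes the proof.
\end{proof}

\subsection{Upper bound on $\Tr(M_h+V)_-^\gamma$}

The following observation removes the average.

\begin{lemma}\label{squeeze}
Let $\nu$ be a measure with a positive continuous density on an open interval. On this interval let $F_h\geq0$ be monotone functions and let $F\geq0$ be continuous. Assume that, as $h\to0_+$, $\liminf F_h\geq F$ pointwise and $\limsup\int F_h\,d\nu\leq\int F\,d\nu<\infty$. Then $F_h\to F$ in $L^1(\nu)$ and pointwise.
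\end{lemma}

\begin{proof}
By dominated convergence, $\int(F_h-F)_-\,d\nu\to0$. Since $|F_h-F|=F_h-F+2(F_h-F)_-$, we obtain convergence in $L^1(\nu)$. By monotonicity, $F_h(\lambda)$ lies between the means of $F_h$ over $(\lambda-\delta,\lambda)$ and $(\lambda,\lambda+\delta)$. Now let $h\to0_+$ and then $\delta\to0$.
\end{proof}

We finish the proof of Theorem \ref{main}. Assume \eqref{eq:cases} and, in the first case, consider only $h$ with $t_h\notin\cN$. Then $\Omega_{t_h}=E$. Put
$$
p=\gamma+d/2,\qquad W=\1_EV_-,\qquad \mathcal I=L^\cl_{\gamma,d}\int_\Omega W^p\,dx .
$$
By Proposition \ref{lower} we may assume $\mathcal I<\infty$. By the known Weyl law for the potential $-W\in L^p(\Omega)$, recalled in the introduction,
\begin{equation}\label{eq:known}
S(h):=h^d\Tr(-h^2\Delta_\Omega-W)_-^\gamma\to\mathcal I\qquad\text{as } h\to0_+ .
\end{equation}
This is the only place where \eqref{eq:range} is used, which will prove Remark (c) after Theorem \ref{main} as well.

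Since $h^{-d}S(h)$ is nonincreasing, we have $S(h)\leq C(1+h^d)$ for all $h>0$. Therefore
$$
h^d\Tr(-h^2\Delta_\Omega-\lambda W)_-^\gamma=\lambda^pS(h/\sqrt\lambda)
$$
tends to $\mathcal I\lambda^p$ and, for $h\leq1$, is bounded by $C(\lambda^p+\lambda^\gamma)$. Fix an integer $k>p/2$ and set
$$
d\nu=(1+\lambda)^{-2k-1}d\lambda,\qquad F_h(\lambda)=h^d\Tr(M_h+V_+-\lambda V_-)_-^\gamma,\qquad\lambda>0 .
$$
Proposition \ref{average} and dominated convergence give $\limsup\int F_h\,d\nu\leq\int\mathcal I\lambda^p\,d\nu<\infty$. The potentials $V_+-\lambda V_-$ all have the same spaces $\cD_t$, so Proposition \ref{lower} gives $\liminf F_h(\lambda)\geq\mathcal I\lambda^p$. By Lemma \ref{squeeze}, $F_h(1)\to\mathcal I$. This proves \eqref{eq:main} and \eqref{eq:mainfixed}.\qed

\section{The case $d=1$, $0<\gamma<1/2$}\label{sec:sub}

In this section we prove Theorem \ref{sub}. We write $p=\gamma+1/2<1$ and
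$$
T(h,\omega):=\Tr(-h^2\Delta_\omega+V)_-^\gamma\qquad\text{for open }\omega\subset\Omega .
$$
Since $\sup|u|^2\leq\frac14|I|\,\|u'\|_2^2$ on $H^1_0(I)$, every $h$-unstable interval satisfies Lyapunov's inequality
\begin{equation}\label{eq:lyap}
|I|\int_IV_-\,dx>4h^2 .
\end{equation}

\subsection{A two-sided bound}

\begin{lemma}\label{packing}
For all $h>0$ and all open $\omega\subset\Omega$,
$$
(\pi h)^{2\gamma}P(\sqrt2\,h,\omega)\leq T(h,\omega)\leq2\,(4h)^{2\gamma}P(h,\omega).
$$
\end{lemma}

\begin{proof}
Let $\mathfrak q[u]=\int(h^2|u'|^2+V|u|^2)\,dx$. A $\sqrt2\,h$-unstable interval $I$ supports a function $u$ with $\mathfrak q[u]<-h^2\|u'\|_2^2\leq-(\pi h/|I|)^2\|u\|_2^2$. Using such functions on disjoint intervals gives the first inequality.

For the second we may assume, by exhaustion, that $\omega$ is a finite union of intervals with compact closure in $\Omega$. Let $-\tau_1\leq\dots\leq-\tau_N$ be the negative eigenvalues. Fix $k\leq N$. By Sturm's oscillation theorem, applied in each component, $\omega$ contains $k$ disjoint open intervals whose lowest Dirichlet eigenvalues are at most $-\tau_k$. Let $u$ be the ground state of one of them. Put $\ell_k=4h/\sqrt{\tau_k}$ and $\eta(x)=\sqrt{2/\ell_k}\,\cos(\pi x/\ell_k)\1_{\{|x|<\ell_k/2\}}$. Then
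$$
\int_\R\mathfrak q[\eta(\cdot-y)u]\,dy=\mathfrak q[u]+(\pi h/\ell_k)^2\|u\|_2^2<0,
$$
so the integrand is negative for some $y$. We thus obtain a family $\mathcal C_k$ of $k$ disjoint $h$-unstable intervals in $\omega$ of length at most $\ell_k$.

From $\bigcup_k\mathcal C_k$ select a shortest interval $I_1$, discard all intervals meeting it, select a shortest remaining interval $I_2$, and so on. Each member of $\mathcal C_k$ meets a selected interval that is not longer than itself. On the other hand, an open interval meets at most two disjoint intervals that are at least as long. Hence at least $k/2$ selected intervals have length at most $\ell_k$. This gives $|I_j|\leq\ell_{2j-1}$ whenever $2j-1\leq N$, and so
\[
\sum_k\tau_k^\gamma\leq2\sum_j\tau_{2j-1}^\gamma\leq2\,(4h)^{2\gamma}\sum_j|I_j|^{-2\gamma}.\qedhere
\]
\end{proof}

\subsection{Proof of part (i)}

By monotonicity we may restrict \eqref{eq:crit} to sets $K$ that are finite unions of nondegenerate compact intervals. By Lemma \ref{packing}, \eqref{eq:crit} is equivalent to
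\begin{equation}\label{eq:tail}
\inf_K\,\limsup_{h\to0_+}hT(h,\Omega\setminus K)=0 .
\end{equation}

We first show that Weyl's law always holds on the interior $K^\circ$ of $K$,
\begin{equation}\label{eq:local}
hT(h,K^\circ)\to L^\cl_{\gamma,1}\int_KV_-^p\,dx .
\end{equation}
For $s>-1$ let $F_h(s)=hN(-s,-h^2\Delta_{K^\circ}+V)$, $F(s)=L^\cl_{0,1}\int_K(V+s)_-^{1/2}dx$ and $d\nu=\frac12(1+s)^{-1/2}ds$. Proposition \ref{lower} gives $\liminf F_h\geq F$. Weyl's law of order $1/2$ for $V-1\in L^1(K^\circ)$ says that $\int F_h\,d\nu\to\int F\,d\nu<\infty$. By Lemma \ref{squeeze}, $F_h\to F$ pointwise and in $L^1(\nu)$. It follows that $\int_0^\infty|F_h-F|s^{\gamma-1}ds\to0$. Here we use $F_h\leq F_h(0)$ and dominated convergence on $(0,1)$, and $s^{\gamma-1}\leq s^{-1/2}$ on $(1,\infty)$. This proves \eqref{eq:local}.

Let $r$ be the number of boundary points of $K$, and let $\tau(h)\in[0,\infty]$ be the negative part of the lower bound of the form on $\Omega$. Imposing Dirichlet conditions at $r$ points lowers $N(-\tau,\cdot)$ by at most $r$. Therefore
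\begin{equation}\label{eq:split}
0\leq T(h,\Omega)-T(h,K^\circ)-T(h,\Omega\setminus K)\leq r\,\tau(h)^\gamma
\end{equation}
whenever $T(h,\Omega\setminus K)<\infty$. If $V$ obeys Weyl's law, then \eqref{eq:local} and \eqref{eq:split} give $\limsup hT(h,\Omega\setminus K)\leq L^\cl_{\gamma,1}\int_{\Omega\setminus K}V_-^p\,dx$, and \eqref{eq:tail} follows.

Conversely, assume \eqref{eq:tail}. Given a compact $K'\subset\Omega$, we apply the IMS formula with a smooth partition $\chi_1^2+\chi_2^2=1$, where $\chi_1\in C_c^\infty(\Omega)$ equals one near $K'$. Since $V_-$ is integrable on the support of $\chi_1$, the form is bounded below by $-Ch^{-2}$ there. Hence, for $h\leq1$,
$$
\tau(h)^\gamma\leq C_{K'}h^{-2\gamma}+T(h,\Omega\setminus K').
$$
As $2\gamma<1$ and $K'$ is arbitrary, \eqref{eq:tail} implies $h\tau(h)^\gamma\to0$. Now \eqref{eq:local} and \eqref{eq:split} give
$$
\limsup_{h\to0_+}hT(h,\Omega)\leq L^\cl_{\gamma,1}\int_KV_-^p\,dx+\limsup_{h\to0_+}hT(h,\Omega\setminus K).
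$$
By \eqref{eq:tail}, the left side is finite and at most $L^\cl_{\gamma,1}\int_\Omega V_-^p\,dx$. Proposition \ref{lower} then shows that $V_-\in L^p(\Omega)$ and that \eqref{eq:weyl} holds.\qed

\subsection{Proof of part (ii)}

Let $\Sigma(V_-)<\infty$. There is a locally finite partition of $\R$ into intervals $J$ with
\begin{equation}\label{eq:partition}
|J|\int_JV_-\,dx\leq1,\qquad\sum_J|J|^{-2\gamma}<\infty .
\end{equation}
Indeed, the lengths of the heavy intervals are bounded below. On a half-line $\R_\pm$ where $V_-\not\equiv0$, every point lies in a heavy interval. There we take the maximal dyadic intervals that are not heavy, and note that their parents are heavy. On a half-line where $V_-\equiv0$ we take intervals of lengths $1,2,4,\dots$.

Let $h\leq1$ and consider disjoint $h$-unstable intervals $I\subset\Omega\setminus K$. By \eqref{eq:lyap} and H\"older's inequality, those contained in a given $J$ satisfy
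$$
h^{1+2\gamma}\sum_{I\subset J}|I|^{-2\gamma}\leq\sum_{I\subset J}\Big(\int_IV_-\,dx\Big)^p|I|^{1-p}\leq\Big(\int_{J\setminus K}V_-\,dx\Big)^p|J|^{1-p}.
$$
If $I$ contains some $J$, then $|I|^{-2\gamma}\leq|J|^{-2\gamma}$, and each $J$ arises in this way at most once. Every other $I$ lies in the union of two neighbors $J,J'$ and contains their common endpoint. Each pair of neighbors arises at most once, and \eqref{eq:lyap} and \eqref{eq:partition} give $|I|^{-2\gamma}\leq h^{-4\gamma}(|J|^{-2\gamma}+|J'|^{-2\gamma})$. Hence
$$
h^{1+2\gamma}P(h,\Omega\setminus K)\leq\sum_J\Big(\int_{J\setminus K}V_-\,dx\Big)^p|J|^{1-p}+3h^{1-2\gamma}\sum_J|J|^{-2\gamma}.
$$
The last term vanishes as $h\to0_+$. The terms of the first sum are bounded by $|J|^{-2\gamma}$ and tend to zero as $K\uparrow\Omega$. So \eqref{eq:crit} holds, and $V$ obeys Weyl's law by part (i).

Now let $\Omega=\R$ and $V\leq0$. Fix $h>0$ and an integer $R\geq4h^2$. For a heavy $I$ take the trapezoidal function that equals one on $I$ and has ramps of length $R|I|$. Its energy is less than $-1/(2|I|)$ and its squared norm is at most $(2R+1)|I|$. Let $n_k$ be the number of heavy intervals of length $2^k$. Among them we can choose at least $n_k/(2R+1)$ whose trapezoids do not overlap. With $c=1/(4R+2)$ this gives
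$$
N(-\tau,-h^2\Delta_\R+V)\geq\frac{n_k}{2R+1}\qquad\text{for } c\,4^{-k-1}<\tau\leq c\,4^{-k}.
$$
By \eqref{eq:riesz}, $T(h,\R)$ is at least a positive multiple of $\sum_kn_k2^{-2\gamma k}=\Sigma(V_-)$.\qed

\subsection{Proof of part (iii)}

Fix $1<\sigma<1/(2\gamma)$ and put
$$
\kappa=\frac{1-2\gamma\sigma}{q-2\gamma}\in(0,1),\qquad a_k=k^{-\sigma},\qquad b_k=k^{\sigma-2\kappa}\geq a_k\qquad(k\geq1).
$$
Choose disjoint intervals $J_k\subset(k,\infty)$, each made of four consecutive pieces: a barrier of length $2a_k$, a gap of length $b_k$, a well $w_k$ of length $a_k$, and another gap of length $b_k$. Let $V=1$ on the barriers, $V=-1$ on the wells and $V=0$ elsewhere. The set $\{V\neq0\}$ has finite measure, since $\sigma>1$.

\emph{Lower bound.} Let $h^{-1/\sigma}\leq k\leq(2h)^{-1/\kappa}$. Take the trapezoidal function that equals one on $w_k$ and has ramps of length $4h^2/a_k\leq b_k$. Its energy is $-a_k/2$. Since $a_k\leq h$, its squared norm is at most $9h^2/a_k$. Therefore, for every compact $K$ and all sufficiently small $h$,
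$$
T(h,\R\setminus K)\geq\sum_{h^{-1/\sigma}\leq k\leq(2h)^{-1/\kappa}}\Big(\frac{a_k^2}{18h^2}\Big)^\gamma\geq c\,h^{-2\gamma-(1-2\gamma\sigma)/\kappa}=c\,h^{-q},
$$
with $c>0$ independent of $K$. As $q\geq1$, condition \eqref{eq:tail} fails, and so does Weyl's law.

\emph{Upper bound.} We have $|J_k|\leq5b_k$ and $\max_{J_k}|u|^2\leq2\min_{J_k}|u|^2+2|J_k|\int_{J_k}|u'|^2dx$. Since the barrier is twice as long as the well,
$$
\int_{J_k}V|u|^2\,dx\geq-10\,k^{-2\kappa}\int_{J_k}|u'|^2\,dx .
$$
Hence $-h^2\Delta_\R+V\geq-\frac12h^2\Delta_\R-W_h$, where $W_h$ is the indicator function of the wells with $k<k_h:=(20/h^2)^{1/(2\kappa)}$. We apply Lemma \ref{packing} to the latter operator. By \eqref{eq:lyap} its unstable intervals satisfy $|I|\int_IW_h\,dx>h^2$. In particular $|I|>h$ and, since $2\gamma<1$,
$$
(h/|I|)^{2\gamma}\leq\sum_{k<k_h}\big(|I\cap w_k|/h\big)^{2\gamma}.
$$
We sum over a disjoint family of such $I$. For fixed $k$, the intervals contained in $w_k$ contribute at most $\sum|I|/h\leq a_k/h$. At most two other intervals meet $w_k$, and each contributes at most $(a_k/h)^{2\gamma}$. Thus
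$$
T(h,\R)\leq C\sum_{k<k_h}\Big(\frac{a_k}h+\Big(\frac{a_k}h\Big)^{2\gamma}\Big)\leq C'\big(h^{-1}+h^{-q}\big)
$$
for all $h>0$. The proof of Theorem \ref{sub} is complete.\qed

\section{Examples}\label{sec:examples}

Throughout this section $d=2$, $\gamma>0$ and $\Omega=(0,1)^2$.

\subsection{Measures as magnetic fields}

Let $\beta_1,\beta_2$ be finite positive measures with compact support and let $\Phi_j=-\frac1{2\pi}\log|\cdot|*\beta_j$. The vector potential $A=(-\partial_2,\partial_1)(\Phi_2-\Phi_1)$ has magnetic field $\beta_1-\beta_2$. (Pauli operators with such fields are studied in \cite{ErVo}.) Assume that $V_+\leq F(\Phi_1)U$ with a continuous function $F$ and $U\in L^1_\loc(\Omega)$.

The functions $\min\{\Phi_j,n\}$ are superharmonic and locally bounded, so they belong to $H^1_\loc$. Hence $|A|^2$ and $V_+$ are locally integrable on $\{\Phi_1<n,\ \Phi_2<n\}$, and
$$
\zeta\,(n-\Phi_1)_+(n-\Phi_2)_+\in\cD_t\qquad\text{for all }\zeta\in C_c^\infty(\Omega)\text{ and all } n,t .
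$$
Thus $\Omega_*=\Omega$, and \eqref{eq:weyl} holds for every bounded $g_h$.

Suppose, for example, that $\beta_2=0$, that the atoms of $\beta_1$ are dense in $\Omega$, and that $V=\exp(\exp\Phi_1)-\Lambda$. Then neither $|A|^2$ nor $V$ is integrable on any disc in $\Omega$, while the limit in \eqref{eq:weyl} is finite, and positive for large $\Lambda$.

\subsection{The sets $\cN$ and $\Omega_*$ are needed}

We construct an $A\in\bigcap_{p<2}L^p(\Omega)$ such that, for $V=-1$, one has $\Omega_*=\emptyset$ and $\cN=\Z$.

Identify $\R^2$ with $\mathbb C$ and let $\ell_n=e^{-n^2}$. For every open dyadic square $Q\subset\Omega$ of side $2^{-n}$, $n\geq3$, with center $z_Q$, put
$$
w_Q=\frac{z-z_Q}{|z-z_Q|}\,\frac{|z-z_Q-\ell_n|}{z-z_Q-\ell_n},\qquad A_Q=i\,\overline{w_Q}\,\nabla w_Q .
$$
By scaling, $\|A_Q\|_{L^p(\R^2)}=C_p\ell_n^{2/p-1}$ for $1<p<2$. So $A=\sum_QA_Q$ converges absolutely in these spaces. The partial products of the $w_Q$ are bounded in $W^{1,p}(\Omega)$, and a subsequence converges to a function $w$ with $|w|=1$ and $D_1w=0$. For $t\in\Z$, multiplication by $w^t$ therefore removes the vector potential, and $\Omega_t=\Omega$.

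Let $t\notin\Z$ and $u\in\cD_t$. For $Q$ of side $2^{-n}$ consider the circles $\Gamma_r=\{|z-z_Q|=r\}$ with $\ell_n/4<r<\ell_n/2$. The circulation of $A_{Q'}$ along $\Gamma_r$ is $\pm2\pi$ if $\Gamma_r$ separates the two singularities of $w_{Q'}$, and zero otherwise. It separates them for $Q'=Q$. It does not for the other $Q'$ of side at least $2^{-n}$, whose singularities lie outside $Q$. The smaller $Q'$ affect a set of radii of measure at most $\sum_{n'>n}4^{n'}\ell_{n'}$, which is less than $\ell_n/8$ for large $n$.

For almost every remaining $r$, the circulation of $A$ is $\pm2\pi$ and $u$ is absolutely continuous on $\Gamma_r$. A gauge transformation and a Fourier expansion on the circle give, as in \cite{LaWe},
$$
\int_{\Gamma_r}|D_tu|^2\geq r^{-2}\dist(t,\Z)^2\int_{\Gamma_r}|u|^2 .
$$
The union of these circles has area at least $c\ell_n^2$, so the mean of $|u|$ over it is at most $C_t\|D_tu\|_{L^2(Q)}$. We pass from this set to $Q$ through $O(n^2)$ concentric squares, doubling the side each time. By Poincar\'e's inequality and \eqref{eq:dia}, each step changes the mean of $|u|$ by at most $C\|D_tu\|_{L^2(Q)}$. One more application of Poincar\'e's inequality gives
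$$
\int_Q|u|^2\,dx\leq C_t\,4^{-n}n^4\int_Q|D_tu|^2\,dx .
$$
Summing over $Q$ and letting $n\to\infty$, we find $u=0$. Thus $\Omega_t=\emptyset$.

For $g_h=1$ and $V=-1$, the quantity $h^2\Tr(M_h+V)_-^\gamma$ therefore vanishes if $1/h\notin\Z$ and tends to $L^\cl_{\gamma,2}$ along $1/h\in\Z$. So the restriction on $h$ in \eqref{eq:main} cannot be dropped.

There is a related example without magnetic field. Let $V=|A|^2-\Lambda$, with $\Lambda$ so large that $V_-\not\equiv0$. Then $V\in L^p(\Omega)$ for all $p<1$. Every $u\in\cD_0$ satisfies $Au\in L^2$, hence $(-i\nabla+\frac12A)u\in L^2$, and so $u=0$ by the above. Thus $\Omega_0=\emptyset$, and \eqref{eq:weyl} fails for $-h^2\Delta_\Omega+V$.

\subsection{The coupling has to be bounded}

Suppose that $g_h\to\infty$ and $hg_h\to0$. We show that \eqref{eq:weyl} fails for a continuous $A$ and a constant $V$.

Let $a(y)=(0,\sin y_1)$ and $Q=(0,2\pi)^2$. There is a $c>0$ such that
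$$
\|(-i\nabla+a+b)u\|_{L^2(Q)}\geq3c\,\|u\|_{L^2(Q)}\qquad\text{for all } u\in H^1(Q),\ b\in\R^2 .
$$
Indeed, $b$ can be gauged away and the infimum of the quotient is attained. A nontrivial solution of $(-i\nabla+a)u=0$ would have constant modulus and force $\operatorname{curl}a=0$.

Choose $h_n\to0$ so rapidly that, with $g_n=g_{h_n}>0$,
$$
9\,g_nh_n\sum_{j<n}\frac1{g_jh_j}\leq c,\qquad g_n\sum_{j>n}\frac1{g_j}\leq c,
$$
and let $A(x)=\sum_jg_j^{-1}a(x/h_j)$. On each square of the lattice $2\pi h_n\Z^2$, the field $g_nA-a(\cdot/h_n)$ differs from a constant by at most $2c$. Rescaling and summing over the squares, we obtain $M_{h_n}\geq c^2$. For $V=-c^2$ the Riesz means thus vanish along $(h_n)$, whereas the right side of \eqref{eq:weyl} is positive.

\end{document}
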